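\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Esat}{E_{\rm sat}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}

\title[Saturation of the fcc antiferromagnet]{The approach to saturation in the face-centered cubic Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the magnetization of the quantum Heisenberg antiferromagnet on the face-centered cubic lattice approaches saturation according to the law $S-M\sim(2\pi^2)^{-1}\eta\ln^2\eta$, where $\eta=1-h/h_s$, for every spin $S$. We also show that the ground state locally selects a single wave vector of type $(\pi,0,0)$ from a continuum of degenerate ones. This confirms predictions of Jackeli and Zhitomirsky and determines the constant.
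\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A quantum antiferromagnet is fully polarized when the magnetic field $h$ exceeds a saturation value $h_s$. Slightly below $h_s$ the ground state contains a small density of flipped spins, or magnons, which form a repulsive Bose gas with chemical potential $\mu=h_s-h$ \cite{MM,BB}. Suppose that the magnon energy has finitely many non-degenerate minima. Then the magnetization per site $M$ is expected to differ from its maximal value $S$ by an amount of order $\mu$ in three dimensions, and of order $\mu|\ln\mu|$ in two \cite{BB,SSS}. For the Bose gas in the continuum the corresponding energy formulas are theorems \cite{Dyson,LY3,LY2}, and even the next terms are known \cite{FS,FGJMO}.

Frustration can destroy the assumption on the minima. A classical example is the nearest-neighbor Heisenberg model
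\begin{equation}\label{eq:H}
 H=J\sum_{\langle x,y\rangle}\mathbf S_x\cdot\mathbf S_y-h\sum_xS_x^3,\qquad J>0,
\end{equation}
on the face-centered cubic (fcc) lattice. The sites are the points of $\Z^3$ with even coordinate sum, and neighbors differ by $\pm e_i\pm e_j$ with $i\ne j$. Here $h_s=16JS$, and a magnon of momentum $k$ has energy $4JS\omega(k)-\mu$, where
\begin{equation}\label{eq:omega}
 \omega(k)=1+\cos k_1\cos k_2+\cos k_2\cos k_3+\cos k_3\cos k_1\ge0 .
\end{equation}
This function vanishes on three lines, which cross in pairs at the points
$$X_1=(\pi,0,0),\qquad X_2=(0,\pi,0),\qquad X_3=(0,0,\pi).$$
The one-magnon problem therefore does not determine which momenta are occupied.

In 2004 Jackeli and Zhitomirsky \cite{JZ} studied this transition by means of the two-magnon scattering vertex and spin-wave theory. They predicted that the interaction selects the wave vectors $X_j$, and that the magnetization obeys the unusual law
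\begin{equation}\label{eq:JZ}
 S-M\ \propto\ \mu\ln^2\mu,\qquad\mu\downarrow0 .
\end{equation}
The selection is an instance of quantum order by disorder \cite{Shender}. Their calculation is not rigorous, which leaves the following problem.

\smallskip
\noindent{\bf Question:} Do the exact ground states of \eqref{eq:H} satisfy \eqref{eq:JZ} and select the wave vectors $X_j$? If so, what is the constant in \eqref{eq:JZ}?
\smallskip

We prove both predictions for all spins, including $S=1/2$. The constant is $1/(32\pi^2JS)$.

\section{Main results}

Let $\Lambda$ be the set of points of $(\Z/2L\Z)^3$ with even coordinate sum, and let $V=|\Lambda|=4L^3$. Each site carries a spin $S\in\{\frac12,1,\frac32,\dots\}$. Momenta range over the set $\Lambda^*$ obtained from $(\pi/L)\Z^3$ by identifying points modulo $2\pi\Z^3$ and $(\pi,\pi,\pi)$. For functions and operators on $\Lambda$ we write $\hat f_k=V^{-1/2}\sum_xe^{-ik\cdot x}f_x$. The symbol $\av$ denotes an arithmetic mean. Set
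$$
 n_x=S-S_x^3,\qquad\cN=\sum_xn_x,\qquad\sigma_x=\frac{S_x^+}{\sqrt{2S}},\qquad
 \eta=\frac{h_s-h}{16JS},\qquad\ell=|\ln\eta| .
$$
Thus $S-M=\langle\cN\rangle/V$. We denote the ground state energy by $E$ and the energy of the fully polarized state by $\Esat$.

Throughout the paper $\eta>0$ is sufficiently small and $L\ge L_0(\eta)$ is sufficiently large. The constants $c$, $C$ and those in $O(\cdot)$ are independent of $\eta$, $L$ and the choice of ground state. In particular, the estimates survive the limit $L\to\infty$ at fixed field.

\begin{theorem}[Approach to saturation]\label{thm:main}
Every normalized ground state $\Psi$ of \eqref{eq:H} satisfies
\begin{equation}\label{eq:M}
 \frac{\langle\Psi,\cN\Psi\rangle}V=\frac{\eta\ell^2}{2\pi^2}\bigl(1+O(\ell^{-1/8})\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:E}
 \frac{E-\Esat}V=-\frac{4JS}{\pi^2}\,\eta^2\ell^2\bigl(1+O(\ell^{-1/4})\bigr).
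\end{equation}
\end{theorem}

Three comments may help to place this result.

1. The squared logarithm comes from the crossings of the lines. Near $X_3$ one has $\omega(X_3+q)\approx q_3^2+q_1^2q_2^2/4$. The normalized integral of $1/\omega$ over this region, cut off at $\omega\approx\eta$, is approximately $G=\ell^2/(4\pi^2)$. Keeping magnons of density $n$ apart costs the energy $4JSn^2/G$ per site, and minimizing $4JSn^2/G-\mu n$ gives \eqref{eq:M} and \eqref{eq:E}. Only one of the three crossings is counted in $G$; compare Theorem~\ref{thm:XXZ}.

2. The lower bounds of \cite{LY3,LY2} use the spectral gap above a single zero mode in a box. Here the function $(-1)^{x_2}$, restricted to any plane $x_1={\rm const}$, is an exact zero mode of $\omega$. The number of zero modes thus grows with the box, and a different argument is needed.

3. Exact results at the saturation field are available for lattices with a completely flat magnon band, where the magnetization jumps \cite{SHSRS}. For the fcc lattice we know of no earlier proof even of the order of magnitude in \eqref{eq:JZ}.

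\medskip

To describe the structure of the ground state, put $\varrho=\eta\ell^2/(2\pi^2)$ and $\delta=\eta\ell^{1/2}$. Call a momentum \emph{low} if $\omega(k)\le\delta$, and \emph{high} otherwise. We will see that almost all magnons have low momenta. The \emph{classical field} of $\Psi$ is the random function $u:\Lambda\to\CC$, containing only low momenta, whose law is determined by
\begin{equation}\label{eq:field}
 \EE\,e^{\langle u,f\rangle-\langle f,u\rangle}
 =e^{-\|f\|^2}\bigl\langle e^{\sigma(f)}\Psi,e^{-\sigma(f)}\Psi\bigr\rangle,
 \qquad\sigma(f)=\sum_x\overline{f_x}\,\sigma_x,
\end{equation}
for all $f$ containing only low momenta. This is the coherent state (Husimi) distribution of the low magnon modes. We construct it in Section~\ref{sec:exclusion}.

For $t\in(\Z/2L\Z)^3$, the cube $t+\{0,1\}^3$ contains four sites of $\Lambda$. They form a tetrahedron of mutual neighbors, which we also call $t$. Let $\chi_j(x)=e^{iX_j\cdot x}=(-1)^{x_j}$.

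\begin{theorem}[Selection of a single wave vector]\label{thm:order}
Every normalized ground state $\Psi$ of \eqref{eq:H} satisfies
\begin{equation}\label{eq:structure}
 \sum_{k\in\Lambda^*}\dist\bigl(k,\{X_1,X_2,X_3\}\bigr)^2\,\|\hat\sigma_k\Psi\|^2
 \le C\ell^{-1/4}\sum_{k\in\Lambda^*}\|\hat\sigma_k\Psi\|^2 .
\end{equation}
Moreover, there are plane waves $f_t=e^{i\theta_t}\chi_{j_t}$, with $\theta_t\in\mathbb R$ and $j_t\in\{1,2,3\}$ depending on $u$, such that for $z\in\Z^3$
\begin{align}
 \EE\av_t\sum_{x\in t}\bigl|\varrho^{-1/2}u_x-f_t(x)\bigr|^2&\le C\ell^{-1/4},\label{eq:order1}\\
 \EE\av_t\|f_{t+z}-f_t\|_\infty^2&\le C|z|^2\ell^{-1/4},\label{eq:order2}\\
 \av_t\mathbb P(j_{t+z}\ne j_t)&\le C\ell^{-1/4}\qquad\text{if }|z|\le\exp(\ell^{3/4}/2).\label{eq:order3}
\end{align}
\end{theorem}

The bound \eqref{eq:structure} says that the transverse structure factor concentrates at the crossings. The other bounds exclude superpositions of two or three of the waves $\chi_j$. All of them concern distances that are finite for fixed $\eta$, and we do not claim long-range order.

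\medskip

The same method applies to the anisotropic Hamiltonian obtained by replacing $\mathbf S_x\cdot\mathbf S_y$ in \eqref{eq:H} with $S_x^1S_y^1+S_x^2S_y^2+\Delta S_x^3S_y^3$, where $\Delta\ge0$. In this case $h_s=4JS(1+3\Delta)$, we keep the definition $\eta=(h_s-h)/(16JS)$, and constants may depend on $\Delta$.

\begin{theorem}[Dependence on the anisotropy]\label{thm:XXZ}
For every fixed $\Delta>0$, Theorems~\ref{thm:main} and \ref{thm:order} hold without change. For $\Delta=0$, Theorem~\ref{thm:main} holds with the right sides of \eqref{eq:M} and \eqref{eq:E} multiplied by $3$.
\end{theorem}

Section~\ref{sec:strategy} derives the three theorems from an upper and a lower bound on the energy. Section~\ref{sec:bosons} passes between spins and bosons and proves the upper bound with a paired trial state of the kind used in \cite{GA,ESY}.

In the lower bound, the interaction serves only to make the wave function small when two magnons meet. That vanishing at coincidences can by itself force extensive kinetic energy was shown in \cite{LLN} for $(-\Delta)^s$ on $\mathbb R^d$ with $2s>d$. Section~\ref{sec:exclusion} proves a bound of this kind for $\omega$, with the sharp constant. It combines the $c$-number substitution for many modes \cite{LSY}, implemented with auxiliary oscillators as in \cite{AK}, with a Cauchy--Schwarz form of Bogoliubov's estimate (compare \cite{LS}). The bound contains a test kernel which may depend on the classical field, so condensation need not be known in advance. We choose this kernel in Section~\ref{sec:crossings}. The necessary sums of $1/\omega$ are evaluated in Appendix~\ref{app}.

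\section{General strategy}\label{sec:strategy}

We treat all $\Delta\ge0$ together. There are $2V$ tetrahedra. Each site belongs to eight of them and each bond to two. Define
\begin{align*}
 \cK&=\frac18\sum_t\Bigl(\sum_{x\in t}\sigma_x\Bigr)^*\Bigl(\sum_{x\in t}\sigma_x\Bigr)
 =\sum_k\omega(k)\,\hat\sigma_k^*\hat\sigma_k,\\
 \cW&=\sum_t\Bigl(\sum_{x\in t}n_x(n_x-1)+\Delta\sum_{x,y\in t,\ x\ne y}n_xn_y\Bigr),
\end{align*}
where the last sum is over ordered pairs. Both operators are non-negative. From
\begin{equation}\label{eq:sigma}
 \sigma_x^*\sigma_x=n_x-\frac{n_x(n_x-1)}{2S}
\end{equation}
we obtain the exact identity
\begin{equation}\label{eq:squares}
 H=\Esat+4JS\Bigl(\cK+\frac{\cW}{16S}-4\eta\,\cN\Bigr).
\end{equation}

Fix the parameters
$$
 G=\begin{cases}\ell^2/(4\pi^2),&\Delta>0,\\ 3\ell^2/(4\pi^2),&\Delta=0,\end{cases}
 \qquad\varrho=2\eta G,\qquad\eps=\ell^{-1/4},\qquad r=\exp(-\ell^{3/4}).
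$$
For $\Delta>0$ this agrees with the earlier definition of $\varrho$. Given a normalized ground state $\Psi$, introduce the dimensionless quantities
$$
 e=\frac G{V\varrho^2}\,\frac{E-\Esat}{4JS},\qquad
 \kappa=\frac{G\langle\cK\rangle}{V\varrho^2},\qquad
 \nu=\frac{\langle\cN\rangle}{V\varrho},\qquad
 \bar s=\EE\av_x\frac{|u_x|^2}\varrho .
$$
By \eqref{eq:squares} we have $e\ge\kappa-2\nu$. Our goal is to show that $e\approx-1$ and $\nu\approx1$.

\begin{proposition}[Upper bound]\label{prop:upper}
We have $e\le-1+C\eps$.
\end{proposition}

The lower bound contains a remainder $\cD\ge0$, a function of $u$, which we now define. Let
$$
 \psi(s)=\begin{cases}(s-1)^2,&0\le s\le2,\\ 2s-3,&s\ge2 .\end{cases}
$$
This function is convex, it satisfies $\psi(s)\ge2s-3$, and
\begin{equation}\label{eq:psi}
 2ws-w^2=2s-1+\psi(s)\qquad\text{for }w=\min\{s,2\}.
\end{equation}
If $\Delta=0$, set $\cD=\av_x\psi(|u_x|^2/\varrho)$.

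If $\Delta>0$, write the restriction of $u$ to the tetrahedron $t$ as
$$u|_t=2\sqrt{\varrho s_t}\;v_t,\qquad s_t\ge0,\qquad\|v_t\|_{\ell^2(t)}=1,$$
choosing $v_t=\chi_1/2$ when $s_t=0$. Then $\av_ts_t=\av_x|u_x|^2/\varrho$. The functions $\chi_1/2,\chi_2/2,\chi_3/2$ are orthonormal in $\ell^2(t)$. Put
$$
 w_t=\min\{s_t,2\},\qquad\beta_j(t)=\langle\chi_j/2,v_t\rangle_{\ell^2(t)},\qquad g_j(t)=w_t\,\beta_j(t)^2 .
$$
The vector $g=(g_1,g_2,g_3)$ satisfies $|g(t)|\le w_t$. For $p\in(\pi/L)\Z^3\cap(-\pi,\pi]^3$ let $\tilde g(p)=\av_te^{-ip\cdot t}g(t)$, so that $\sum_p|\tilde g(p)|^2=\av_t|g(t)|^2$. Set
\begin{equation}\label{eq:D}
 d_t=\psi(s_t)+w_t^2-|g(t)|^2,\qquad\cD=\av_td_t+\sum_{|p|_\infty>2r}|\tilde g(p)|^2 .
\end{equation}
Thus $\cD$ penalizes a wrong density, a mixture of wave vectors, and rapid variation in space.

\begin{proposition}[Lower bound with remainder]\label{prop:lower}
We have $|\bar s-\nu|\le C\eps(1+\nu)$ and
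$$\kappa\ge2\bar s-1+\EE\cD-C\eps(1+\nu).$$
\end{proposition}

Granting the two propositions, we prove the main results. The arguments cover Theorem~\ref{thm:XXZ} as well.

\begin{proof}[Conclusion of Theorem~\ref{thm:main}]
The propositions give
\begin{equation}\label{eq:sandwich}
 -1+\EE\cD-C\eps(1+\nu)\le\kappa-2\nu\le e\le-1+C\eps .
\end{equation}
By Jensen's inequality, $2\bar s-3\le\psi(\bar s)\le\EE\cD\le C\eps(1+\nu)$. Together with the bound on $\bar s-\nu$, this implies $\nu\le2$ for small $\eta$. Hence \eqref{eq:sandwich} yields
\begin{equation}\label{eq:Dsmall}
 e=-1+O(\eps),\qquad\psi(\bar s)\le\EE\cD\le C\eps .
\end{equation}
It follows that $\nu=1+O(\eps^{1/2})$. Since $\varrho^2/G=4\eta^2G$, these are the asserted formulas.
\end{proof}

\begin{proof}[Conclusion of Theorem~\ref{thm:order}]
Let $j_t$ be the first index that maximizes $|\beta_j(t)|$, and let $\theta_t=\arg\beta_{j_t}(t)$, with $\arg0=0$. Define $g^0(t)=e^{2i\theta_t}e_{j_t}\in\CC^3$. We claim that
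\begin{equation}\label{eq:local}
 \|\varrho^{-1/2}u-f_t\|_{\ell^2(t)}^2+|g(t)-g^0(t)|^2\le Cd_t .
\end{equation}
If $s_t\notin[\frac12,2]$, the left side is at most $C(1+s_t)\le C\psi(s_t)$. Otherwise $w_t=s_t$, and the left side is at most $C(s_t-1)^2+C\|v_t-f_t/2\|^2_{\ell^2(t)}$. In this case
$$
 \|v_t-f_t/2\|^2_{\ell^2(t)}=2-2|\beta_{j_t}(t)|\le2\Bigl(1-\sum_{j=1}^3|\beta_j(t)|^4\Bigr)
 \le8\bigl(w_t^2-|g(t)|^2\bigr).
$$
This proves \eqref{eq:local}, and \eqref{eq:order1} follows from \eqref{eq:Dsmall}.

If $j_{t+z}\ne j_t$, then $|g^0(t+z)-g^0(t)|^2=2$. Therefore
$$\mathbf 1(j_{t+z}\ne j_t)\le C\bigl(d_t+d_{t+z}+|g(t+z)-g(t)|^2\bigr).$$
By Parseval's identity, the average of the right side over $t$ is at most $C\cD+Cr^2|z|^2$. For $|z|\le r^{-1/2}$ this gives \eqref{eq:order3}.

Next let $|z|=1$, so that $t$ and $t+z$ have a site in common. If $j_{t+z}=j_t$, then $|f_{t+z}-f_t|$ is constant on $\Lambda$. Evaluating it at the common site and using \eqref{eq:local}, we find in all cases
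$$\|f_{t+z}-f_t\|_\infty^2\le C(d_t+d_{t+z})+4\cdot\mathbf 1(j_{t+z}\ne j_t).$$
This proves \eqref{eq:order2} for $|z|=1$. The triangle inequality along a lattice path gives the general case.

Finally, each $\chi_j$ is invariant under translation by $2e_i$. Hence \eqref{eq:order1} and \eqref{eq:order2} imply
$$
 4\sum_{k\ {\rm low}}\sin^2(k_i)\,\EE|\hat u_k|^2=\EE\sum_x|u_{x+2e_i}-u_x|^2\le C\eps\varrho V .
$$
Expanding \eqref{eq:field} to second order gives $\EE|\hat u_k|^2=\|\hat\sigma_k\Psi\|^2+1$ for low $k$. On the low momenta, $\dist(k,\{X_1,X_2,X_3\})^2\le C\sum_i\sin^2k_i$, because the only other zero of the right side is $k=0$, where $\omega=4$. As for the high momenta, the inequality $E\le\Esat$ and \eqref{eq:squares} give
\begin{equation}\label{eq:apriori}
 \langle\cK\rangle+\frac{\langle\cW\rangle}{16S}\le4\eta\varrho\nu V,\qquad
 \sum_{k\ {\rm high}}\|\hat\sigma_k\Psi\|^2\le\frac{\langle\cK\rangle}\delta\le4\eps^2\varrho\nu V .
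\end{equation}
Thus the left side of \eqref{eq:structure} is at most $C\eps\varrho V$. On the other hand, \eqref{eq:sigma} and \eqref{eq:apriori} show that $\sum_k\|\hat\sigma_k\Psi\|^2=(1+O(\eta))\varrho\nu V$. This proves \eqref{eq:structure}.
\end{proof}

Note that \eqref{eq:apriori} does not depend on the two propositions. We will use it again in the proof of the lower bound.

\section{Reduction to bosons}\label{sec:bosons}

Let $\cF$ be the bosonic Fock space over $\ell^2(\Lambda)$, with annihilation operators $a_x$. We use different identifications of spins with bosons for the two energy bounds. The first one preserves the kinetic energy exactly.

\begin{lemma}[From spins to bosons]\label{lem:embed}
There are a Hilbert space $\cF'$ and an isometry $\iota$ from the spin Hilbert space into $\cF\otimes\cF'$ such that $a_x\iota=\iota\sigma_x$ for all $x$. Its range consists of vectors with finitely many particles, and
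\begin{equation}\label{eq:pairs}
 \|a_xa_y\iota\Psi\|^2\le\langle\Psi,n_x(n_y-\mathbf 1_{x=y})\Psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Realize the spin at $x$ as the symmetric subspace of $2S$ spins $\frac12$. Identify the up and down states of the $m$-th of these with the empty and singly occupied states of an oscillator $a_{x,m}$. On their span, $a_{x,m}$ acts as the spin raising operator. The operators $a_x=(2S)^{-1/2}\sum_ma_{x,m}$ therefore act as $\sigma_x$. They satisfy the canonical commutation relations, so the Fock space of all the oscillators factorizes as $\cF\otimes\cF'$. The bound \eqref{eq:pairs} holds because $\sigma_x^*\sigma_x\le n_x$ and $\sigma_x$ lowers $n_x$ by one.
\end{proof}

In the opposite direction, we remove the bosons from all multiply occupied sites.

\begin{lemma}[From bosons to spins]\label{lem:delete}
Let $\Theta\in\cF$ be normalized. Let $K_B$, $N_B$, $W_B$ be the expectations in $\Theta$ of $\cK$, $\cN$, $\cW$, with $\sigma_x$ replaced by $a_x$ and $n_x$ by $a_x^*a_x$. If they are finite, then
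$$\frac{E-\Esat}{4JS}\le\bigl(K_B^{1/2}+2W_B^{1/2}\bigr)^2-4\eta N_B+CW_B .$$
\end{lemma}

\begin{proof}
Label the states of one spin by the value of $n_x$. Define an isometry $U_x$ from one oscillator into the tensor product of a spin and an oscillator by
$$U_x|m\rangle=|m\rangle\otimes|0\rangle\quad(m=0,1),\qquad U_x|m\rangle=|0\rangle\otimes|m\rangle\quad(m\ge2).$$
Let $U=\bigotimes_xU_x$. We use $U\Theta$ as a trial state for $H\otimes1$.

We have $\sigma_xU=Ua_x'$, where $a_x'=|0\rangle\langle1|$ acts at $x$. With $m_x=a_x^*a_x$,
$$\sum_x\|(a_x-a_x')\Theta\|^2=\sum_x\langle\Theta,m_x\mathbf 1(m_x\ge2)\Theta\rangle\le W_B .$$
Since $\omega\le4$, the expectation of $\cK$ in $U\Theta$ is at most $(K_B^{1/2}+2W_B^{1/2})^2$. The same display bounds the number of removed particles, so the expectation of $\cN$ is at least $N_B-W_B$. Removing particles does not increase $\cW$. The claim now follows from \eqref{eq:squares}.
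\end{proof}

Let $B_j=\{X_j+q\in\Lambda^*:|q|_\infty\le r\}$ and $B=B_1\cup B_2\cup B_3$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Omega$ be the set of momenta with $\omega(k)>\eta\ell^4$ that lie in $B_3$ if $\Delta>0$, and in $B$ if $\Delta=0$. By Lemma~\ref{lem:sums},
$$G_\Omega:=\frac1V\sum_{k\in\Omega}\frac1{\omega(k)}=G(1+O(\eps)).$$
The map $k\mapsto-k$ preserves $\Omega$ and has no fixed point in it. Let $\Theta$ be the product of a coherent state in the mode $X_3$, a two-mode squeezed state for each pair $\{k,-k\}\subset\Omega$, and the vacuum in the other modes. We choose the parameters so that
$$
 \langle a_x\rangle=\sqrt\varrho\,\chi_3(x),\qquad
 \langle\hat a_k\hat a_{-k}\rangle=\alpha_k:=-\frac\varrho{G_\Omega\,\omega(k)}\quad(k\in\Omega).
$$
For $k\in\Omega$, the occupation number $\gamma_k=\langle\hat a_k^*\hat a_k\rangle$ satisfies $\gamma_k(1+\gamma_k)=\alpha_k^2$, so $\gamma_k\le\alpha_k^2$. Consequently
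$$
 N_B\ge\varrho V,\qquad K_B\le\frac{\varrho^2V}{G_\Omega},\qquad
 \varrho':=\frac1V\sum_{k\in\Omega}\gamma_k\le\frac{K_B}{\eta\ell^4V}\le C\varrho\ell^{-4}.
$$
Wick's theorem gives
$$
 \|a_xa_y\Theta\|^2\le\Bigl|\varrho\chi_3(x-y)+\frac1V\sum_{k\in\Omega}\alpha_ke^{ik\cdot(x-y)}\Bigr|^2+4\varrho\varrho'+2\varrho'^{\,2}.
$$
The first term vanishes for $x=y$. If $\Delta>0$ and $x,y$ are neighbors, it is at most $Cr^2\varrho^2$, since $\Omega\subset B_3$. Hence $W_B\le C\varrho^2\ell^{-4}V$ in both cases. Lemma~\ref{lem:delete} now yields
$$\frac{E-\Esat}{4JSV}\le\frac{\varrho^2}G(1+C\eps)-4\eta\varrho=\frac{\varrho^2}G(-1+C\eps).\qedhere$$
\end{proof}

\section{Exclusion bound for the kinetic energy}\label{sec:exclusion}

The amplitude for finding two magnons in contact is small in the ground state. The contribution of the low momenta to this amplitude must therefore be cancelled by the high momenta. In this section we estimate the kinetic energy that the cancellation requires.

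For a complex symmetric matrix $\Phi(x,y)$ on $\Lambda$, with operator norm $\|\Phi\|$, set
$$
 \hat\Phi(k,k')=\frac1V\sum_{x,y}e^{-ik\cdot x-ik'\cdot y}\Phi(x,y),\qquad
 \cQ(\Phi)=2\sum_{k,k'\ {\rm high}}\frac{|\hat\Phi(k,k')|^2}{\omega(k)+\omega(k')} .
$$

\begin{lemma}[Kinetic cost of a pair amplitude]\label{lem:pair}
Let $\Xi$ be a vector with finitely many particles in the Fock space of the high modes, possibly tensored with another Hilbert space. Let $K=\sum_{k\ {\rm high}}\omega(k)\|\hat a_k\Xi\|^2$. Then
$$
 \Bigl|\sum_{k,k'\ {\rm high}}\overline{\hat\Phi(k,k')}\,\langle\Xi,\hat a_k\hat a_{k'}\Xi\rangle\Bigr|^2
 \le K\bigl(\cQ(\Phi)\|\Xi\|^2+4\pi\|\Phi\|^2\delta^{-2}K\bigr).
$$
\end{lemma}

\begin{proof}
All momenta in this proof are high. Put
$$Y(k,k')=\frac{\hat\Phi(k,k')}{\omega(k)+\omega(k')},\qquad A_k=\sum_{k'}\overline{Y(k,k')}\,\hat a_{k'} .$$
By symmetry, the sum to be estimated equals $2\sum_k\omega(k)\langle A_k^*\Xi,\hat a_k\Xi\rangle$. Its squared modulus is at most $4K\sum_k\omega(k)\|A_k^*\Xi\|^2$. The commutation relations give
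$$
 \sum_k\omega(k)\|A_k^*\Xi\|^2=\sum_{k,k'}\omega(k)|Y(k,k')|^2\,\|\Xi\|^2+\sum_k\omega(k)\|A_k\Xi\|^2 .
$$
The first term equals $\frac14\cQ(\Phi)\|\Xi\|^2$, again by symmetry. The second is at most $\|\omega^{1/2}Y\|^2K/\delta$. As matrices indexed by the high momenta, $Y=\int_0^\infty e^{-\tau\omega}\hat\Phi e^{-\tau\omega}\,d\tau$ and $\|\hat\Phi\|\le\|\Phi\|$. Hence
$$\|\omega^{1/2}Y\|\le\|\Phi\|\int_0^\infty\tau^{-1/2}e^{-\tau\delta}\,d\tau=\|\Phi\|\sqrt{\pi/\delta},$$
which proves the lemma.
\end{proof}

We now construct the classical field. For every low momentum add an oscillator $c_k$ in its vacuum state. From here on, $\Psi$ denotes the tensor product of $\iota\Psi$ with these vacua. Decompose $a_x=u_x+\xi_x+b_x$, where
\begin{gather*}
 u_x=V^{-1/2}\sum_{k\ {\rm low}}e^{ik\cdot x}(\hat a_k+c_k^*),\\
 \xi_x=-V^{-1/2}\sum_{k\ {\rm low}}e^{ik\cdot x}c_k^*,\qquad
 b_x=V^{-1/2}\sum_{k\ {\rm high}}e^{ik\cdot x}\hat a_k .
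\end{gather*}
All these operators commute with one another. In addition, $\hat a_k+c_k^*$ commutes with its own adjoint. Its real and imaginary parts are, up to a factor, the sum of the positions and the difference of the momenta of two oscillators. It can thus be represented as multiplication by the coordinate in $L^2(\CC)$.

In this representation $\Psi$ is a function of the field $u$, with values $\Psi(u)$ in the tensor product of $\cF'$ with the Fock space of the high modes. We give $u$ the probability density $\|\Psi(u)\|^2$. To verify \eqref{eq:field}, write $e^{\langle u,f\rangle-\langle f,u\rangle}$ as a product of two Weyl operators. The one acting on the $c_k$ has vacuum expectation $e^{-\|f\|^2/2}$. Normal ordering the other produces the same factor, and Lemma~\ref{lem:embed} replaces $a_x$ by $\sigma_x$.

Let $DV$ be the number of low momenta. Lemma~\ref{lem:sums} and \eqref{eq:apriori} give
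\begin{equation}\label{eq:small}
 D\le C\delta\ell\le C\eps^2\varrho,\qquad\av_x\|b_x\Psi\|^2\le4\eps^2\varrho\nu .
\end{equation}
We have $V\varrho\bar s=\sum_{k\ {\rm low}}(\|\hat a_k\Psi\|^2+1)$. Also $\sum_k\|\hat a_k\Psi\|^2=(1+O(\eta))V\varrho\nu$, by \eqref{eq:sigma} and \eqref{eq:apriori}. It follows that
\begin{equation}\label{eq:sbar}
 |\bar s-\nu|\le C\eps^2(1+\nu).
\end{equation}

Call $(x,y)$ a \emph{contact} if $x=y$, or if $\Delta>0$ and $x,y$ are neighbors.

\begin{lemma}[Exclusion bound]\label{lem:exclusion}
Let $\Phi$ be a Borel function of $u$ with values in the symmetric matrices. Suppose that $\|\Phi\|\le2$, and that $\Phi(x,y)=0$ unless $(x,y)$ is a contact. Then
$$
 \kappa\ge\EE\Bigl[\frac2{V\varrho}\operatorname{Re}\sum_{x,y}\overline{\Phi(x,y)}\,u_xu_y-\frac{\cQ(\Phi)}{VG}\Bigr]-C\eps(1+\nu).
$$
\end{lemma}

\begin{proof}
For each $x$ there are at most $13$ contacts $(x,y)$, and $|\Phi(x,y)|\le2$. By \eqref{eq:pairs} and \eqref{eq:apriori},
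\begin{equation}\label{eq:vanish}
 \Bigl|\sum_{x,y}\langle\Phi(x,y)\Psi,a_xa_y\Psi\rangle\Bigr|\le C\sqrt{V\langle\cW\rangle}\le CV\varrho\,\ell^{-1}\sqrt\nu .
\end{equation}
Insert the expansion
$$a_xa_y=u_xu_y+b_xb_y+u_x(\xi_y+b_y)+u_y(\xi_x+b_x)+\xi_x\xi_y+\xi_xb_y+\xi_yb_x .$$
Because $u_x$ and $\Phi(x,y)$ are multiplication operators,
$$|\langle\Phi(x,y)\Psi,u_x(\xi_y+b_y)\Psi\rangle|\le2\|u_x\Psi\|\bigl(\|\xi_y\Psi\|+\|b_y\Psi\|\bigr).$$
Because the $c_k$ are in their vacuum,
$$\|\xi_x\Psi\|=\sqrt D,\qquad\|\xi_x\xi_y\Psi\|\le\sqrt2\,D,\qquad\|\xi_xb_y\Psi\|=\sqrt D\,\|b_y\Psi\| .$$
Now use $\av_x\|u_x\Psi\|^2=\varrho\bar s$, the bounds \eqref{eq:small} and \eqref{eq:sbar}, and the Cauchy--Schwarz inequality. They show that the last five terms of the expansion contribute at most $CV\varrho\eps(1+\nu)$ to the sum in \eqref{eq:vanish}. Therefore
\begin{equation}\label{eq:cancel}
 \EE\operatorname{Re}\sum_{x,y}\overline{\Phi(x,y)}\,u_xu_y\le|Z|+CV\varrho\eps(1+\nu),
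\end{equation}
where $Z=\sum_{x,y}\langle\Phi(x,y)\Psi,b_xb_y\Psi\rangle$.

The operators $b_x$ act on each $\Psi(u)$ separately. We apply Lemma~\ref{lem:pair} to $\Xi=\Psi(u)$, take square roots, and integrate over $u$ using the Cauchy--Schwarz inequality. This gives
$$|Z|^2\le\langle\cK\rangle\bigl(\EE\cQ(\Phi)+16\pi\delta^{-2}\langle\cK\rangle\bigr).$$
By \eqref{eq:apriori}, $\delta^{-2}\langle\cK\rangle\le8VG\nu/\ell$. Hence
$$
 \frac{2|Z|}{V\varrho}\le2\sqrt\kappa\,\Bigl(\frac{\EE\cQ(\Phi)}{VG}+\frac{C\nu}\ell\Bigr)^{1/2}
 \le\kappa+\frac{\EE\cQ(\Phi)}{VG}+\frac{C\nu}\ell .
$$
Together with \eqref{eq:cancel}, this is the assertion.
\end{proof}

\section{Separation of the three crossings}\label{sec:crossings}

For $\Delta>0$ we choose the kernel
\begin{equation}\label{eq:kernel}
 \Phi=\frac18\sum_t\phi_t,\qquad\phi_t(x,y)=w_t\,v_t(x)v_t(y),
\end{equation}
where $v_t$ is extended by zero outside $t$. It is symmetric and supported on contacts. Since $w_t\le2$ and each site lies in eight tetrahedra, $\|\Phi\|\le2$. Unlike a diagonal kernel, it distinguishes between the three points $X_j$.

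\begin{lemma}[Contribution of each crossing]\label{lem:crossings}
Let $\Delta>0$. For every field $u$, the kernel \eqref{eq:kernel} satisfies
$$\frac{\cQ(\Phi)}{VG}\le\sum_{|p|_\infty\le2r}|\tilde g(p)|^2+C\eps .$$
\end{lemma}

Both here and in the case $\Delta=0$ we will use the elementary inequality
\begin{equation}\label{eq:harmonic}
 \frac2{\omega(k)+\omega(k')}\le\frac1{2\omega(k)}+\frac1{2\omega(k')} .
\end{equation}

\begin{proof}[Conclusion of Proposition~\ref{prop:lower}]
The bound on $\bar s-\nu$ follows from \eqref{eq:sbar}. If $\Delta>0$, the kernel \eqref{eq:kernel} satisfies
$$\sum_{x,y}\overline{\Phi(x,y)}\,u_xu_y=\frac18\sum_t4\varrho\,w_ts_t=V\varrho\av_t(w_ts_t).$$
By Parseval's identity, \eqref{eq:psi} and \eqref{eq:D},
$$2\av_t(w_ts_t)-\sum_{|p|_\infty\le2r}|\tilde g(p)|^2=2\av_ts_t-1+\cD .$$
Lemmas~\ref{lem:exclusion} and \ref{lem:crossings} now give the result.

If $\Delta=0$, let $s_x=|u_x|^2/\varrho$ and $w_x=\min\{s_x,2\}$. Take the diagonal kernel with $\Phi(x,x)=w_xu_x^2/|u_x|^2$, interpreted as zero when $u_x=0$. Then $\sum\overline{\Phi(x,y)}u_xu_y=V\varrho\av_x(w_xs_x)$. The transform $\hat\Phi(k,k')$ depends only on $k+k'$, and the sum of its squared modulus over $k+k'$ equals $\av_xw_x^2$. By \eqref{eq:harmonic} and Lemma~\ref{lem:sums},
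$$\cQ(\Phi)\le\av_xw_x^2\sum_{k\ {\rm high}}\frac1{\omega(k)}\le VG\bigl(\av_xw_x^2+C\eps\bigr).$$
We conclude by Lemma~\ref{lem:exclusion} and \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crossings}]
For $m,m'\in\{0,1\}^3$ define
$$F_{mm'}(p)=\av_te^{-ip\cdot t}\phi_t(t+m,t+m'),\qquad F(p)=\sum_{m,m'}|F_{mm'}(p)|,$$
where $\phi_t$ is zero at points not in $\Lambda$. For fixed $m$, only those $t$ with one parity of the coordinate sum contribute. Thus $F$ is invariant under translation by $(\pi,\pi,\pi)$ and defines a function on $\Lambda^*$. Parseval's identity gives $\sum_pF(p)^2\le C$. Moreover,
\begin{equation}\label{eq:Phihat}
 \hat\Phi(k,k')=\frac14\sum_{m,m'}e^{-ik\cdot m-ik'\cdot m'}F_{mm'}(k+k'),\qquad|\hat\Phi(k,k')|\le F(k+k').
\end{equation}
We split the sum defining $\cQ(\Phi)$ into three parts. In each part we first sum at fixed total momentum $k+k'$.

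\medskip
\noindent{\bf Step 1: One momentum outside $B$.} By symmetry, \eqref{eq:Phihat} and Lemma~\ref{lem:sums}, these terms contribute at most
$$4\sum_pF(p)^2\sum_{k\ {\rm high},\ k\notin B}\frac1{\omega(k)}\le CV\ell^{7/4}.$$

\medskip
\noindent{\bf Step 2: Different crossings.} Let $k=X_i+q\in B_i$ and $k'=X_j+q'\in B_j$, where $i\ne j$, and let $l$ be the third index. Both momenta are high, so \eqref{eq:normalform} gives
$$\omega(k)+\omega(k')\ge c\bigl(q_i^2+(q_j')^2+\delta\bigr).$$
At fixed total momentum, $q+q'$ is fixed, and the pair $(k,k')$ is determined by $(q_i,q'_j,q_l)$. By \eqref{eq:sum4}, these terms contribute at most $CV\ell$.

\medskip
\noindent{\bf Step 3: The same crossing.} Let $k=X_j+q$ and $k'=X_j+q'$ belong to $B_j$, and put $p=q+q'$. Then $|p|_\infty\le2r$ and $k+k'=p$ modulo $2\pi\Z^3$. From $g_j(t)=\frac14\sum_{x,y}\phi_t(x,y)\chi_j(x)\chi_j(y)$ we get
$$\tilde g_j(p)=\frac14\sum_{m,m'}e^{-iX_j\cdot(m+m')}F_{mm'}(p).$$
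Comparison with \eqref{eq:Phihat} yields $|\hat\Phi(k,k')|^2\le|\tilde g_j(p)|^2+CrF(p)^2$. By \eqref{eq:harmonic} and Lemma~\ref{lem:sums}, these terms contribute at most
$$
 \Bigl(\sum_{|p|_\infty\le2r}|\tilde g_j(p)|^2+Cr\Bigr)\sum_{k\in B_j\ {\rm high}}\frac1{\omega(k)}
 \le VG\Bigl(\sum_{|p|_\infty\le2r}|\tilde g_j(p)|^2+C\eps\Bigr).
$$
Summing over $j$ and adding Steps 1 and 2 proves the lemma, since $\ell^{7/4}\le C\eps G$.
\end{proof}

\appendix
\section{Sums over the Brillouin zone}\label{app}

Recall that $\delta=\eta\ell^{1/2}$ and $r=\exp(-\ell^{3/4})$.

\begin{lemma}\label{lem:sums}
Let $\lambda\in\{\delta,\eta\ell^4\}$ and $j\in\{1,2,3\}$. Then
\begin{align}
 \frac1V\,\#\{k\in\Lambda^*:\omega(k)\le\delta\}&\le C\delta\ell,\label{eq:sum1}\\
 \frac1V\sum_{k\in B_j,\ \omega(k)>\lambda}\frac1{\omega(k)}&=\frac{\ell^2}{4\pi^2}+O(\ell^{7/4}),\label{eq:sum2}\\
 \frac1V\sum_{k\notin B,\ \omega(k)>\delta}\frac1{\omega(k)}&\le C\ell^{7/4},\label{eq:sum3}\\
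 \frac1V\sum_{q\in(\pi/L)\Z^3,\ |q|_\infty\le1}\frac1{q_1^2+q_2^2+\delta}&\le C\ell .\label{eq:sum4}
\end{align}
\end{lemma}

\begin{proof}
For fixed $\eta$ these are Riemann sums of bounded, almost everywhere continuous functions. As $L\to\infty$, $V^{-1}\sum$ converges to $(4\pi^3)^{-1}\int$, so it suffices to estimate the integrals. The bound \eqref{eq:sum4} then follows by using polar coordinates in $(q_1,q_2)$.

The Brillouin zone is tiled by the four cubes of side $\pi$ centered at $0,X_1,X_2,X_3$. On the first one $\omega\ge1$. The other three are equivalent under permutations of the coordinates, and
$$
 \omega(X_3+q)=4\cos^2\frac{q_1}2\cos^2\frac{q_2}2\sin^2\frac{q_3}2+4\sin^2\frac{q_1}2\sin^2\frac{q_2}2\cos^2\frac{q_3}2 .
$$
Put $\omega_0(q)=q_3^2+q_1^2q_2^2/4$. For $|q|_\infty\le\pi/2$ we obtain
\begin{equation}\label{eq:normalform}
 c\,\omega_0(q)\le\omega(X_3+q)\le\omega_0(q),\qquad\omega(X_3+q)=\omega_0(q)\bigl(1+O(|q|^2)\bigr).
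\end{equation}

Let $a\in\{r,\pi/2\}$. The image of Lebesgue measure on $[-a,a]^2$ under $b=|q_1q_2|/2$ has density $8\ln(a^2/(2b))$ on $(0,a^2/2)$. For $\tau\le a^4/4$, the volume of $\{|q|_\infty\le a:\omega_0\le\tau\}$ is therefore
$$
 m_a(\tau)=16\int_0^{\sqrt\tau}\sqrt{\tau-b^2}\,\ln\frac{a^2}{2b}\,db=2\pi\tau\ln\frac{a^4}\tau+c_0\tau,
$$
with an absolute constant $c_0$. Taking $a=\pi/2$ and $\tau=C\delta$ proves \eqref{eq:sum1}.

Where $\omega_0>a^4/4$ we have $1/\omega_0\le2/(q_3^2+a^4/4)$. The integral of this bound over $[-a,a]^3$ is at most an absolute constant. Hence, for $\eta\le\lambda'\le2\eta\ell^4$,
$$
 I_a(\lambda'):=\int_{|q|_\infty\le a,\ \omega_0>\lambda'}\frac{dq}{\omega_0}
 =\int_{\lambda'}^{a^4/4}\frac{m_a'(\tau)}\tau\,d\tau+O(1)=\pi\ln^2\frac{a^4}{\lambda'}+O(\ell).
$$
For both values of $a$ this equals $\pi\ell^2+O(\ell^{7/4})$. By \eqref{eq:normalform}, the integral corresponding to \eqref{eq:sum2} lies between $I_r(2\lambda)$ and $(1+Cr^2)I_r(\lambda)$. Division by $4\pi^3$ gives \eqref{eq:sum2}. The integral corresponding to \eqref{eq:sum3} is at most $C+C(I_{\pi/2}(\delta)-I_r(\delta))\le C\ell^{7/4}$.
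\end{proof}

\end{document}
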